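\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\Cind}{\mathcal{C}_{\mathsf{ind}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\cas}{\mathsf{case}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\att}{\mathsf{at}}
\newcommand{\Stack}{\mathsf{Stack}}
\newcommand{\inter}{\mathsf{inter}}
\newcommand{\ML}{\mathsf{ML}_0}

\begin{document}

\title{From Abstract Cyclic Proofs to Horn Induction: Size and Computational Behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{From Abstract Cyclic Proofs to Horn Induction}
\institute{}
\maketitle

\begin{abstract}
Grotenhuis and Otten translate every proof of an abstract cyclic system into intuitionistic predicate logic with well-founded induction. We strengthen their theorem: a cyclic proof of size $N$ with at most $k$ trace objects per judgment has a translation with $N\cdot2^{O(k\log k)}$ inferences that uses induction only on universal Horn formulas. The argument is constructive and needs neither arithmetic nor linear orders. We also prove the converse of their theorem. Quantifier-free induction does not suffice, and the exponent is optimal under the nondeterministic exponential time hypothesis.

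We then ask whether a translation can preserve $\beta$-reduction of open terms, which is the problem that motivates their work. For type theory with natural numbers and lists, and without universes, the answer is negative: no term built from eliminators satisfies the recursion equation of list interleaving definitionally, and size-change termination is not conservative over this theory.
\end{abstract}

\section{Introduction}

A \emph{cyclic proof} justifies a judgment by a finite graph of inferences, subject to the condition that something decreases infinitely often along each infinite path. An \emph{inductive proof} is a finite tree in which the induction formulas are written out. Once we know that the first can be turned into the second, we want to know how large the result is, which induction formulas it needs, and whether it computes in the same way.

\paragraph{The cost of removing cycles.}
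Sprenger \& Dam \cite{SD} removed cycles in the first-order $\mu$-calculus by unfolding proofs. Simpson \cite{Simpson} and Berardi \& Tatsuta \cite{BT} treated arithmetic, and Leigh \& Wehr \cite{LW} later did so by unfolding. Grotenhuis \& Otten \cite[Theorem~1]{GO} proved a general result: every proof of an abstract cyclic system $\CC$ translates to an induced system $\Cind$, which has intuitionistic logic and induction over transitive well-founded relations. They give no size bound. Their induction formulas contain earlier induction hypotheses as antecedents, and their unfolding is shown to be finite by K\"onig's lemma.

Bounds are known when more structure is available. Das \cite{Das} translates cyclic arithmetic to Peano arithmetic with an exponential increase in size, and shows that $\Sigma_{n+1}$-induction suffices for cyclic proofs made of $\Sigma_n$-formulas. Both results formalize automata theory in classical arithmetic. Ben-Amram \cite{BA} constructs singly exponential ranking functions for programs that satisfy \emph{size-change termination} (SCT) \cite{LJB}, by distinguishing cases on the order of the arguments in a linear order. In $\Cind$ we can neither code sequences nor compare two elements.

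\paragraph{Preserving computation.}
Structural recursion can be compiled to the eliminators of type theory so that the defining equations hold definitionally \cite{GMM,CDP}. Danielsson \cite{Dan} observed in 2013 that no such result was known for SCT, and this is the open problem that motivates \cite{GO}. Two basic test cases \cite{GO,GOtalk} are list interleaving and addition with swapped arguments, whose recursive clauses are
\begin{align}
\inter\,(n::x)\,y&\equiv n::\inter\,y\,x, \label{eq:inter}\\
\mathsf{add}\,(\suc\,x)\,y&\equiv\suc\,(\mathsf{add}\,y\,x). \label{eq:add}
\end{align}
Both functions are primitive recursive. The question is whether some implementation satisfies these equations by computation alone, with $n,x,y$ variables.

\paragraph{Contribution.}
We prove the following.
\begin{enumerate}
\item A $\CC$-proof of size $N$ and width at most $k$ translates to a $\Cind$-proof with $N\cdot2^{O(k\log k)}$ inferences and only Horn induction formulas (Theorem~\ref{thm:main}). The argument is constructive throughout, as was anticipated in the conclusion of \cite{GO}.
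\item Conversely, every judgment provable in $\Cind$, even classically, has a $\CC$-proof (Theorem~\ref{thm:converse}). Quantifier-free induction is too weak for the translation (Proposition~\ref{prop:open}), and the exponent $k\log k$ is optimal under the nondeterministic exponential time hypothesis (Theorem~\ref{thm:lower}).
\item Neither \eqref{eq:inter} nor \eqref{eq:add} has a solution in G\"odel's System~T with lists, or in the corresponding dependent type theory without universes (Theorem~\ref{thm:T} and Corollary~\ref{cor:ML}). So no translation into these theories preserves $\beta$-reduction.
\end{enumerate}
We do not settle the last problem for theories with universes or with branching inductive types. Universes do change it: with one universe, \eqref{eq:add} has a solution if terms carry no type annotations (Proposition~\ref{prop:universe}).

For the translation, we take from \cite{GO} the use of earlier values as common upper bounds and the rule for choosing between stacks. We combine these with trees in the style of Muller \& Schupp \cite{MS}, numbered by age as by Piterman \cite{Pit}, and with the decomposition into strongly connected components that is familiar from ranking functions. We never unfold the resulting graph into a tree. Each component is handled by one simultaneous induction.

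For the negative result, we evaluate terms on infinite inputs, as Colson \cite{Colson} did for first-order primitive recursion. To reach all finite types we use two infinite inputs, on which recursion is interpreted by least and by greatest fixpoints, as in higher-order fixpoint logic \cite{VV}. The guiding intuition is Coquand's observation \cite{Coq} that exactly one player is responsible for an infinite debate of bounded depth.

\paragraph{Structure of the article.}
Section~\ref{sec:systems} recalls the two kinds of proof system, and Section~\ref{sec:idea} illustrates the translation. Section~\ref{sec:translation} translates what we call stratified representations, and Section~\ref{sec:existence} constructs them. Section~\ref{sec:optimal} contains the converse and the lower bounds. Section~\ref{sec:beta}, on computational behaviour, can be read independently.

\section{Cyclic systems and their induced inductive systems}\label{sec:systems}

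We use the framework of \cite{GO}. A \emph{size-change graph} between two finite sets is a set of edges from the first to the second, each marked \emph{preserving} or \emph{progressing}. A \emph{trace} through an infinite sequence of composable graphs is an infinite path along their edges, which may start at any position. The sequence is \emph{progressing} if some trace uses infinitely many progressing edges.

\begin{definition}[cyclic proof system]
A \emph{cyclic proof system} $\CC$ has sorts, judgments and rules. Each judgment has a finite list of sorted \emph{trace objects}. Each rule has a conclusion, finitely many premises, and for each premise a size-change graph from the objects of the conclusion to those of the premise, whose edges join objects of equal sort. A \emph{proof} is a possibly infinite derivation with finitely many subderivations up to isomorphism, in which the graphs along every infinite branch form a progressing sequence.
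\end{definition}

We assume that a proof is given as a finite \emph{proof graph} that unfolds to it. Every vertex is reachable from the root, is labelled by a rule, and has one outgoing edge for each premise. The \emph{size} $N$ is the number of vertices plus the number of edges. The \emph{width} is the largest number of trace objects of a judgment in the proof. We write $k\ge2$ for an upper bound on the width.

The system $\Cind$ is natural deduction for intuitionistic multi-sorted predicate logic with equality, cut and weakening. Its sequents $\mathcal X;\Gamma\vdash\delta$ have a context $\mathcal X$ of variables and a set $\Gamma$ of assumptions. Each sort of $\CC$ has a relation $<$ with a transitivity rule, and $a\le b$ abbreviates $a<b\lor a=b$. Each judgment $A$ is a relation symbol with one argument per trace object. For a size-change graph $G$, let $\bar x\gtrsim_G\bar y$ list the inequality $x_j>y_{j'}$ for each progressing edge $j\to j'$ and $x_j\ge y_{j'}$ for each preserving one. A rule $r$ of $\CC$ with conclusion $A$, premises $A_i$ and graphs $G_i$ gives the rule on the left, and every sort has the rule on the right:
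\[
\frac{\mathcal X,\bar x,\bar y;\ \Gamma,\bar x\gtrsim_{G_i}\bar y\vdash A_i(\bar y)\quad(\text{all }i)}
{\mathcal X,\bar x;\ \Gamma\vdash A(\bar x)}\,r
\qquad
\frac{\mathcal X,z;\ \Gamma,\forall_{z'}(z'<z\to\delta[z'/z])\vdash\delta}
{\mathcal X;\ \Gamma\vdash\forall_z\,\delta}\,\mathrm{ind}
\]
We call $\delta$ the \emph{induction formula}. A \emph{Horn formula} is a finite conjunction of formulas $\forall_{\bar u}(Q\to A(\bar v))$, where $Q$ is a possibly empty conjunction of inequalities ($<$ or $\le$) between variables. It may have free variables.

\begin{remark}
The primitive induction rule of \cite{GO} generalizes over the whole sequent, and is shown there to be interderivable with ind. Our size bounds hold for either choice. Indeed, that rule derives the induction axiom for a formula with $\ell$ parameters in $O(\ell+1)$ steps, in the context of those parameters alone. Weakening and $\to$-elimination then simulate ind. We will always have $\ell<2k$.
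\end{remark}

\section{General idea and case studies}\label{sec:idea}

We do induction on \emph{upper bounds} for the trace objects. Three examples from \cite{GO} show what this involves.

\begin{example}[bounds as parameters]
The calls of the Ackermann function have the graphs $x_1>y_1$ and $(x_1\ge y_1,\ x_2>y_2)$. We use an outer induction on $z_1$ and an inner induction on $z_2$, with the formulas
\[
\forall_{\bar x}(x_1\le z_1\to A(\bar x)),\qquad
\forall_{\bar x}(x_1\le z_1\land x_2\le z_2\to A(\bar x)).
\]
A call of the second kind may change $x_1$, but it keeps the bound $z_1$. The outer hypothesis therefore stays in the context and does not enter the inner formula.
\end{example}

\begin{example}[several states for one judgment]\label{ex:inter}
The call in \eqref{eq:inter} has the graph $(x_1>y_2,\ x_2\ge y_1)$, which moves a bound from one argument to the other. We use one conjunct for each of its positions:
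\[
\forall_{\bar x}(x_1\le z\to A(\bar x))\ \land\ \forall_{\bar x}(x_2\le z\to A(\bar x)).
\]
The first conjunct follows from the induction hypothesis for the second. The second then follows from the first.
\end{example}

\begin{example}[shared bounds]
Suppose that $A$ has two premises $A$, with graphs $(x_i>y_1,\ x_i>y_2)$ for $i=1,2$. We prove $\delta(z):=\forall_{\bar x}(x_1<z\land x_2<z\to A(\bar x))$ by induction, using the hypothesis at $x_i$ for premise $i$. One more application of the rule gives $A(\bar x)$. Here a bound is shared by two objects, and it is lowered when only one of them still has descendants. In general the bounds form a forest.
\end{example}

\section{From a stratified representation to an inductive proof}\label{sec:translation}

Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $\pi$ be a $\CC$-proof of $A$ of size $N$ and width at most $k$. Then $\bar x\vdash A(\bar x)$ has a $\Cind$-proof with $N\cdot2^{O(k\log k)}$ inferences, in which every induction formula is a Horn formula and every branch contains fewer than $2k$ inductions. This proof can be written down in time $N^{O(1)}2^{O(k\log k)}$.
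\end{theorem}

All constants are independent of $\CC$, and inductive proofs are trees, without sharing. Fix $\pi$ for this section and the next.

\subsubsection{Defining a stratified representation.}
Say that an inequality \emph{follows} from others if it is obtained from them by reflexivity of $\le$, by weakening $<$ to $\le$, and by composition. With $O(k)$ variables, such a consequence has a derivation with $k^{O(1)}$ inferences that uses only logic and transitivity.

\begin{definition}[stratified representation]\label{def:strat}
A \emph{stratified representation} of $\pi$ is a finite graph of \emph{states} and \emph{transitions}. Each state $q$ lies over a vertex of the proof graph, whose judgment we call $A_q$. For each edge leaving that vertex, $q$ has exactly one transition, to a state over the target of the edge. In addition we have:
\begin{description}
\item[Bounds.] Each state $q$ has sorted variables $\bar z=z_1,\dots,z_{m_q}$ with $m_q<2k$, and a conjunction $Q_q(\bar z,\bar x)$ of distinct inequalities, where $\bar x$ stands for the objects of $A_q$.
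\item[Root.] For some state $q_0$ over the root and some list $\bar u$ of variables from $\bar x$, the inequalities $Q_{q_0}(\bar u,\bar x)$ follow from no assumptions.
\item[Substitution.] Each transition $t:q\to q'$, over an edge with graph $G$, has a list $\bar u$ of variables from $\bar z,\bar y$ such that $Q_{q'}(\bar u,\bar y)$ follows from $Q_q(\bar z,\bar x)$ and $\bar x\gtrsim_G\bar y$.
\item[Level.] Each such $t$ has a \emph{level} $\ell=\lev(t)\le m_q,m_{q'}$, and $u_i$ is the variable $z_i$ for all $i\le\ell$. Some transitions are marked as \emph{descending}. For these, $\ell<m_q,m_{q'}$, and $u_{\ell+1}<z_{\ell+1}$ follows from the same assumptions.
\item[Cycles.] On every nonempty closed walk, all transitions of least level are descending.
\end{description}
\end{definition}

\subsubsection{Translation to an inductive proof.}
Given a stratified representation, we define, for $\ell\le m_q$ and $\ell<m_q$ respectively,
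\begin{align*}
H_q^\ell&:=\forall_{z_{\ell+1},\dots,z_{m_q},\bar x}\,(Q_q(\bar z,\bar x)\to A_q(\bar x)),\\
I_q^\ell&:=\forall_z\,(z<z_{\ell+1}\to H_q^{\ell+1}[z/z_{\ell+1}]).
\end{align*}
A context $\Gamma$ in the variables $z_1,\dots,z_\ell$ \emph{covers} a transition $t:q\to q'$ if
\begin{enumerate}
\item[(a)] $H_{q'}^i\in\Gamma$ for some $i\le\min(\ell,\lev(t))$, or
\item[(b)] $t$ is descending, $\lev(t)<\ell$, and $I_{q'}^{\lev(t)}\in\Gamma$.
\end{enumerate}
This remains true if we add variables or assumptions. A transition is \emph{$\ell$-internal} to a set $K$ of states if both its ends lie in $K$ and its level is at least $\ell$.

\begin{proposition}\label{prop:main}
Let $K$ be a set of states that have at least $\ell$ bounds and agree on the sorts of $z_1,\dots,z_\ell$. Let $\Gamma$ be a context in these variables that covers every transition which starts in $K$ and is not $\ell$-internal to $K$. Then, for any $\delta$, there is a derivation of $\Gamma\vdash\delta$ whose only open leaf is
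\[
\Gamma,(H_q^\ell)_{q\in K}\vdash\delta.
\]
Its inductions have Horn formulas, and along each branch they are on variables $z_i$ with strictly increasing indices $\ell<i<2k$.
\end{proposition}

\begin{proof}
We use downward induction on $\ell$. For $\ell=2k$ the set $K$ is empty.

Otherwise, list the strongly connected components of the graph of $\ell$-internal transitions on $K$, so that each such transition leads to the same or to an earlier component. We cut in the formulas $H_q^\ell$ one component at a time. When we reach a component $K'$, the context covers every transition that starts in $K'$ and is not $\ell$-internal to $K'$: it is covered by $\Gamma$, or it leads to an earlier component and is covered by (a). There are two cases.

\emph{No transition is $\ell$-internal to $K'$.} Then $K'=\{q\}$, and every transition from $q$ is covered. To prove $H_q^\ell$, introduce its variables and the assumption $Q_q$, and apply the $\CC$-rule at $q$. Each premise corresponds to a transition $t:q\to q'$ and asks for $A_{q'}(\bar y)$ under the further assumptions $\bar x\gtrsim_G\bar y$. Let $\bar u$ be the substitution of $t$, so that we can derive $Q_{q'}(\bar u,\bar y)$. In case (a), the lists $\bar u$ and $\bar z$ agree up to position $i$, and we instantiate $H_{q'}^i$ at the rest of $\bar u$ and at $\bar y$. In case (b), with $i=\lev(t)$, we first instantiate $I_{q'}^i$ at $u_{i+1}$, using $u_{i+1}<z_{i+1}$, and continue in the same way.

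\emph{Some transition is $\ell$-internal to $K'$.} Take a closed walk that consists of all these transitions. By the cycle condition, each of them has level greater than $\ell$, or has level $\ell$ and is descending. In both cases its two ends have a bound $z_{\ell+1}$ of the same sort. So we can form the Horn formula
\[
\Phi:=\bigwedge_{q\in K'}H_q^{\ell+1},
\]
and we prove $\forall_{z_{\ell+1}}\Phi$ by ind. Split the induction hypothesis into the formulas $I_q^\ell$ for $q\in K'$. By (b), the context now covers the transitions of level exactly $\ell$ within $K'$. Hence the proposition for $\ell+1$ and $K'$ applies. It adds every conjunct of $\Phi$ to the context, and $\Phi$ follows by $\land$-introduction. Finally, split $\forall_{z_{\ell+1}}\Phi$ into the formulas $\forall_{z_{\ell+1}}H_q^{\ell+1}$, which are the required $H_q^\ell$.

Each of the two splittings takes $O(|K'|)$ inferences, since we can detach one conjunct at a time and cut both it and the remainder into the context. Auxiliary formulas are removed from the open leaf by weakening. \qed
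\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Theorem~\ref{thm:exist} below gives a stratified representation with $M\le N(2k)^{3k}$ states and transitions. Apply Proposition~\ref{prop:main} with $\ell=0$, all states, the empty context and $\delta=H_{q_0}^0$. The open leaf is an axiom, and the root condition turns $H_{q_0}^0$ into $A(\bar x)$.

For each $\ell$, a state lies in at most one component. It therefore meets the second case fewer than $2k$ times, at a cost of $O(1)$ inferences each time. It meets the first case exactly once, at a cost of $k^{O(1)}$ inferences for itself and for each outgoing transition. The total is $Mk^{O(1)}=N\cdot2^{O(k\log k)}$. All sequents have size polynomial in $M$ and $k$, and the construction takes polynomial time in these parameters. \qed
\end{proof}

\section{Existence of a stratified representation}\label{sec:existence}

\subsubsection{States.}
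A state over a vertex $v$ consists of a forest on a set of \emph{names} $\{1,\dots,m\}$, in which parents are smaller than their children, and a map $\att$ that \emph{attaches} each trace object of $v$ to a name. We require that
\begin{itemize}
\item a name with no attached object has at least two children, and
\item objects attached to the same tree have the same sort.
\end{itemize}
Every leaf has an attached object, so every name inherits a sort. At most $k$ names have attached objects, and at most $k-1$ names branch, so $m<2k$. The number of states over $v$ is thus at most $\sum_{m<2k}m!\,(2k)^k\le(2k)^{3k}$.

Let $Q_q$ consist of $z_b<z_a$ for each child $b$ of a name $a$, and of $x_j\le z_{\att(j)}$ for each object $j$. We write $\Stack(j)$ for the set of names on the path from a root to $\att(j)$. A finite set $S$ of names is \emph{better} than $S'\ne S$ if the least element of their symmetric difference lies in $S$. This is a linear order.

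\subsubsection{Transitions.}
Let $q$ have $m$ names, and consider an edge from its vertex with graph $G$. Number the objects of the premise $j'=1,2,\dots$. We obtain the target state in four steps.
\begin{description}
\item[Extend.] The \emph{candidates} for $j'$ are the set $\Stack(j)$ for each preserving edge $j\to j'$, the set $\Stack(j)\cup\{m+j'\}$ for each progressing edge $j\to j'$, and the set $\{m+j'\}$. Choose the best one. In the first case, attach $j'$ to $\att(j)$. In the other two, attach it to a new name $m+j'$, which is a child of $\att(j)$ or a root, respectively. Then forget the objects of the conclusion.
\item[Prune.] Delete the names that lie on no chosen stack.
\item[Merge.] While some name has no attached object and exactly one child, let $a$ be the least such name and $b$ its child. Delete $b$ and give its children and objects to $a$. We say that $a$ \emph{absorbs} $b$.
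\item[Renumber.] Number the remaining names $1,\dots,m'$ in their present order.
\end{description}
The result is a state. Each name of $q$ is either \emph{deleted}, or \emph{reset} (it survives and has absorbed a name), or otherwise \emph{kept}. The level of the transition is the largest $\ell\le m$ such that $1,\dots,\ell$ are all kept. The transition is descending if $\ell+1$ is a name of $q$ and is reset.

\begin{lemma}\label{lem:step}
These transitions satisfy the substitution and level conditions.
\end{lemma}

\begin{proof}
Label each name $a\le m$ by the variable $z_a$, and each new name $m+j'$ by $y_{j'}$. When $a$ absorbs $b$, it takes over the label of $b$. We claim that at every stage the following inequalities follow from $Q_q$ and $\bar x\gtrsim_G\bar y$: the label of a child is strictly below that of its parent, and $y_{j'}$ is at most the label of the name to which $j'$ is attached.

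After extending, this holds because $y_{j'}\le x_j\le z_{\att(j)}$ for a preserving edge, $y_{j'}<x_j\le z_{\att(j)}$ for a progressing edge, and $y_{j'}\le y_{j'}$. Pruning clearly preserves the claim, and merging preserves it by transitivity.

Let $\bar u$ be the final list of labels. A kept name retains its label, and a reset name receives a strictly smaller one. A surviving name of $q$ retains its number if no smaller name is deleted. This gives both conditions. \qed
\end{proof}

\begin{lemma}\label{lem:cycle}
For every nonempty closed walk there is an $a\ge1$ such that all its states have at least $a$ names, none of its transitions deletes any of $1,\dots,a$, and one of its transitions resets $a$.
\end{lemma}

\begin{proof}
Let the walk have length $L$. Let $p\ge0$ be largest such that all its states have at least $p$ names and none of $1,\dots,p$ is ever deleted on it. Call these names \emph{old} and all others \emph{young}. Old names are never renumbered. Suppose that no old name is reset.

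The infinite repetition of the walk lies over a tail of a branch of $\pi$, so it has a trace $(j_t)_t$ with infinitely many progressing edges. Let $S_t$ be the stack of $j_t$, and let $S_t^+$ be the stack chosen for $j_{t+1}$ when extending. The trace supplies a candidate $C_t\supseteq S_t$ with the same old names as $S_t$, and $S_t^+$ is at least as good as $C_t$. The other three steps leave the old names on a stack unchanged. So the old part of $S_t$ never gets worse, and it changes fewer than $2^p$ times. Among $2^p$ disjoint intervals of $1+2kL$ steps, each starting with a progressing edge, we can therefore choose one in which the old part is constant.

Consider a step $t$ of this interval at which $C_t$ has a young name, and let $c$ be the least one. Since $S_t^+$ has the same old part and is at least as good, it has a least young name $b\le c$. The name $b$ is not pruned. Its parent, if it has one, is old, and so cannot absorb $b$ without being reset. Thus $b$ survives and becomes the least young name of $S_{t+1}$, with a number at most $b$.

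At the first step of the interval, $C_t$ contains a new name, which is young. It follows that all later $S_t$ in the interval have a least young name $c_t<2k$, and that $c_t$ never increases. So $c_t$ has a constant value $c$ during one of the $2k$ subsequent rounds of the walk. In each step of this round $c$ survives and retains its number, which means that none of $1,\dots,c$ is deleted. As $c>p$, this contradicts the choice of $p$. \qed
\end{proof}

\begin{theorem}\label{thm:exist}
The proof $\pi$ has a stratified representation with at most $N(2k)^{3k}$ states and transitions.
\end{theorem}

\begin{proof}
Take all states and transitions defined above. For the root condition, attach each object $j$ to an isolated name $j$ and put $\bar u=\bar x$. By Lemma~\ref{lem:step}, only the cycle condition remains. Given a closed walk, take $a$ from Lemma~\ref{lem:cycle}. As $a$ is reset, the least level $\ell$ on the walk is less than $a$. In a transition of level $\ell$, the name $\ell+1\le a$ exists and is neither kept nor deleted. It is therefore reset. \qed
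\end{proof}

\begin{remark}
The soundness condition was used only in Lemma~\ref{lem:cycle}, for an ultimately periodic branch. There, a finite part of one trace refutes a decidable assumption. Everything else is a finite computation, so the proof of Theorem~\ref{thm:main} is constructive and needs no form of K\"onig's lemma or Ramsey's theorem.
\end{remark}

\section{The converse and lower bounds}\label{sec:optimal}

From now on we reason classically. A first-order structure \emph{validates} a rule with conclusion $A$ if, whenever $A(\bar a)$ is false, there are a premise $A_i$ and a tuple $\bar b$ such that $\bar a\gtrsim_{G_i}\bar b$ holds and $A_i(\bar b)$ is false. A $\Cind$-proof, even one that uses excluded middle, is sound in every structure whose sorts are ordinals and which validates the $\CC$-rules occurring in it.

\subsubsection{From inductive to cyclic proofs.}
We use the theorem of B\"uchi \& Landweber \cite{BL}: in a game on a finite graph with an $\omega$-regular winning condition, one of the two players has a winning strategy with finite memory. The countermodel below adapts the usual completeness argument for SCT (see \cite{BA}) from a path to a strategy.

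\begin{theorem}\label{thm:converse}
For any judgment $A$, the following are equivalent:
\begin{enumerate}
\item $A$ has a $\CC$-proof;
\item $\bar x\vdash A(\bar x)$ is provable in $\Cind$ with only Horn induction formulas;
\item $\bar x\vdash A(\bar x)$ is provable in $\Cind$ extended with excluded middle.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to derive 1 from 3. Let $R$ be the finite set of $\CC$-rules in the given proof. Starting from $A$, Prover repeatedly chooses a rule of $R$ that concludes the current judgment, and Refuter chooses one of its premises. A player who cannot move loses. Prover wins an infinite play if its sequence of graphs is progressing. This condition is $\omega$-regular, since a B\"uchi automaton can guess the trace. A winning strategy for Prover with finite memory unfolds to a $\CC$-proof of $A$.

Suppose instead that Refuter has a winning strategy. Consider the pairs $(p,j)$, where $p$ is a finite play that follows this strategy and ends in a judgment, and $j$ is an object of that judgment. Put $(p,j)\succ(p',j')$ if $p'$ extends $p$ and the graphs in between contain a path from $j$ to $j'$ with a progressing edge. This relation is well-founded because the strategy is winning. Its ordinal rank $h$ decreases strictly along progressing edges and weakly along preserving ones.

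Interpret each sort as a nonzero ordinal above all values of $h$. Let $B(\bar a)$ be false exactly when $\bar a=(h(p,j))_j$ for some such play $p$ ending in $B$. Refuter's answer to a rule of $R$ provides a false premise, so this structure validates $R$. The empty play gives a false instance of $A$, contradicting 3. \qed
\end{proof}

\subsubsection{Induction formulas.}
The universal quantifiers in Theorem~\ref{thm:main} are needed.

\begin{proposition}\label{prop:open}
There is a cyclic proof of width two whose conclusion has no $\Cind$-proof with only quantifier-free induction formulas, even with excluded middle.
\end{proposition}

\begin{proof}
Take one judgment $A$ with two objects and one rule, with premise $A$ and graph $x_1>y_1$. Its unique derivation is a proof. Interpret the sort as the linear order $\NN+\mathbb Z$, and let $A(a,b)$ be false exactly when $a$ lies in the copy of $\mathbb Z$ and $b=a+1$. This validates the rule, since $A(a-1,a)$ is then false too.

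A quantifier-free formula $\delta(z)$ has constant truth value on each open interval cut out by its parameters and their immediate neighbours. Each nonempty such interval has a least element. So if $\delta$ fails somewhere, it has a least counterexample, and induction on $\delta$ is sound. But $A$ has false instances. \qed
\end{proof}

\subsubsection{Size.}
The \emph{nondeterministic exponential time hypothesis} (NETH; see \cite{CGI}) states that, for some $\varepsilon>0$, no nondeterministic algorithm recognizes the unsatisfiable 3-CNF formulas with $n$ variables in time $O(2^{\varepsilon n})$. Ben-Amram \& Lee \cite{BAL} proved unconditional lower bounds for certain forms of ranking function. The next bound is conditional, but applies to arbitrary inductive proofs. Its graphs are modelled on Michel's automata \cite{Michel}, and the encoding of $n$ bits by $O(n/\log n)$ objects is in the spirit of \cite{LMS}.

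\begin{theorem}\label{thm:lower}
Assume NETH. There is no function $f(k)=o(k\log k)$ such that, for all $\CC$, every $\CC$-proof of size $N$ and width at most $k$ has a translation to $\Cind$ with $N^{O(1)}2^{f(k)}$ symbols. This remains true if excluded middle is allowed.
\end{theorem}

\begin{proof}
Let $\varphi$ be a 3-CNF formula with $n$ variables and clauses $c_0,\dots,c_{s-1}$, where $1\le s=O(n^3)$. After adding dummy variables, divide the variables into $g$ blocks of size $b=\lceil\frac12\log_2n\rceil$. Number the assignments to a block $1,\dots,d$, where $d=2^b=O(\sqrt n)$.

We take judgments $A_0,\dots,A_{s-1}$, each with the objects $p_0,\dots,p_d,u_1,\dots,u_g$ of a single sort. The graph $G_{i,a}$ has a preserving edge from every object to itself, and the progressing edges
\[
p_a\to u_i,\qquad u_i\to p_{a-1},\qquad p_j\to p_{j-1}\quad(1\le j\le d).
\]
The only rule for $A_t$ has one premise $A_{(t+1)\bmod s}$, with graph $G_{i,a}$, for each pair $(i,a)$ such that assignment $a$ to block $i$ satisfies $c_t$. The unique derivation of $A_0$ has size $n^{O(1)}$ and width $k=\Theta(n/\log n)$.

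Suppose that $\varphi$ is unsatisfiable. The pairs used infinitely often on an infinite branch together satisfy all clauses, so they include $(i,a)$ and $(i,a')$ for some $i$ and $a<a'$. Every edge of the cycle $u_i\to p_{a'-1}\to\dots\to p_a\to u_i$ then occurs infinitely often. A trace can go around this cycle forever, waiting on preserving edges in between. So the derivation is a proof.

Suppose that $(a_1,\dots,a_g)$ satisfies $\varphi$. Let $\bar h$ be the tuple of natural numbers with value $2j$ at $p_j$ and $2a_i-1$ at $u_i$. Then $\bar h\gtrsim_{G_{i,a_i}}\bar h$ for all $i$. Making every $A_t$ false exactly at $\bar h$ validates all rules, so $\bar x\vdash A_0(\bar x)$ is unprovable.

If $f$ existed, we could recognize unsatisfiability by guessing and checking a proof of this sequent. That takes time $n^{O(1)}2^{O(f(k))}=2^{o(n)}$. \qed
\end{proof}

\section{Computational behaviour cannot be preserved}\label{sec:beta}

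Example~\ref{ex:inter} uses two copies of one judgment, and the translation in \cite{GO} likewise applies the rule twice before it closes a cycle. Read as programs, such proofs implement $\inter$ by two functions that call each other. We show that a single function cannot do the same.

By \emph{System~T} we mean the explicitly typed $\lambda$-calculus with the types $1$, $\NN$, $\List(\sigma)$, $\sigma\times\tau$, $\sigma+\tau$ and $\sigma\to\tau$, with eliminators into all types. The list recursor satisfies
\begin{equation}\label{eq:rec}
\rec\,a\,b\,\nil\equiv a,\qquad \rec\,a\,b\,(h::l)\equiv b\,h\,l\,(\rec\,a\,b\,l),
\end{equation}
and the recursor for $\NN$ is the same without the label $h$. Definitional equality $\equiv$ is the congruence generated by $\beta$, the computation rules of the eliminators, and $\eta$ for $1$, $\times$ and $\to$.

\begin{theorem}\label{thm:T}
No closed term of System~T satisfies \eqref{eq:inter}, and none satisfies \eqref{eq:add}.
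\end{theorem}

We prove this with a model in which every definable function commutes with reversing the order.

\subsubsection{Symmetric lattices.}
A \emph{symmetric lattice} is a complete lattice with an order-reversing involution $a\mapsto a^*$. A map $f$ is \emph{equivariant} if $f(a^*)=f(a)^*$. The one-point lattice and products of symmetric lattices are symmetric. So is the lattice $[L\to L']$ of all monotone maps, ordered pointwise, with $f^*(a):=f(a^*)^*$. For $L+L'$ we take the disjoint union with a new bottom and a new top, which the involution exchanges.

For lists, we first define \emph{shapes}. These are the elements of the chain
\[
(0,\bot)<(1,\bot)<\dots<(\omega,\bot)<(\omega,\top)<\dots<(1,\top)<(0,\top),
\]
together with elements $(n,\nil)$ for $n<\omega$, where the order is generated by adding $(n,\bot)<(n,\nil)<(n,\top)$. The two components of a shape $s$ are its \emph{length} $|s|$ and its \emph{end}. An element of $\Lambda(L)$ is a shape $s$ with labels $w_i\in L$ for $i<|s|$. We put $(s,w)\le(s',w')$ if $s\le s'$ and $w_i\le w_i'$ for all $i<\min(|s|,|s'|)$. The involution acts on each label, exchanges the ends $\bot$ and $\top$, and fixes the end $\nil$. The operation $h::l$ prefixes a label and keeps the end, and $\nil$ is the element of shape $(0,\nil)$.

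\begin{lemma}\label{lem:lists}
If $L$ is a symmetric lattice, then so is $\Lambda(L)$. The operation $::$ is monotone and equivariant, and $\nil^*=\nil$.
\end{lemma}

\begin{proof}
If $s\le s'\le s''$, then $|s'|\ge\min(|s|,|s''|)$, because $|s'|<|s|$ forces $s'$ to end in $\top$ and $|s'|<|s''|$ forces it to end in $\bot$. This gives transitivity, and antisymmetry is clear.

Every set of shapes has a supremum. If it contains some $(n,\nil)$, its upper bounds form a finite nonempty chain. Otherwise it lies in the displayed chain, which is complete. Its supremum there is its supremum among all shapes, since $(n,\bot)$ is an upper bound whenever $(n,\nil)$ is.

The supremum of a subset of $\Lambda(L)$ is obtained by taking the supremum of the shapes and, at each of its positions, the supremum of the labels that occur at that position. The other claims are immediate. \qed
\end{proof}

\begin{lemma}\label{lem:rec}
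For symmetric lattices $L$ and $T$, there is a monotone equivariant map
\[
\rec:T\times[L\to[\Lambda(L)\to[T\to T]]]\times\Lambda(L)\to T
\]
that satisfies the equations \eqref{eq:rec}.
\end{lemma}

\begin{proof}
Fix $a$, $b$, and a list $l$ with labels $w_i$. Let $l_i$ be $l$ without its first $i$ labels, and put $\beta_i:=b\,w_i\,l_{i+1}\in[T\to T]$. If $l$ has finite length $n$, define $\rec\,a\,b\,l:=\beta_0(\cdots\beta_{n-1}(e)\cdots)$, where $e$ is $\bot$, $a$ or $\top$ according as $l$ ends in $\bot$, $\nil$ or $\top$. If $l$ is infinite, consider the monotone operator
\[
B:T^\omega\to T^\omega,\qquad B(r)_i:=\beta_i(r_{i+1}).
\]
By the Knaster--Tarski theorem it has a least fixpoint $\mu B$ and a greatest fixpoint $\nu B$. Define $\rec\,a\,b\,l$ as $(\mu B)_0$ if $l$ ends in $\bot$, and as $(\nu B)_0$ if it ends in $\top$.

\emph{Equations.} For finite lists they hold by definition. For infinite $l$, dropping the first coordinate is an order isomorphism from the fixpoints for $h::l$ to those for $l$. It preserves the least and the greatest one, which gives \eqref{eq:rec}.

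\emph{Monotonicity.} Let $a\le a'$, $b\le b'$ and $l\le l'$. Then $l_i\le l_i'$ and $\beta_i\le\beta_i'$ whenever both sides are defined. If both lists are infinite, then $B\le B'$, so $\mu B\le\mu B'\le\nu B'$ and $\nu B\le\nu B'$. This covers the three possible pairs of ends. Otherwise let $n$ be the smaller length. By \eqref{eq:rec} it suffices to compare the values at $l_n\le l_n'$. One of these has length zero, so $l_n$ has shape $(0,\bot)$, or $l_n'$ has shape $(0,\top)$, or both are $\nil$. In each case the inequality holds.

\emph{Equivariance.} For finite lists this follows by induction on the length. For infinite lists, the operator belonging to $(a^*,b^*,l^*)$ is $r\mapsto B(r^*)^*$. Its least fixpoint is $(\nu B)^*$ and its greatest is $(\mu B)^*$, while $l^*$ has the opposite end to $l$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:T}]
Interpret types by the constructions above, with $\List$ as $\Lambda$ and $\NN$ as $\Lambda(1)$. Interpret the recursors by Lemma~\ref{lem:rec}, and let case distinction on a sum send the new bottom and top to bottom and top. Complete lattices and monotone maps form a cartesian closed category and all computation rules hold, so definitionally equal terms have equal denotations. All constants are equivariant, and pairing, projection, application and abstraction preserve equivariance. Hence every term is an equivariant function of its free variables.

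Suppose that a closed term satisfies \eqref{eq:inter} or \eqref{eq:add}, and let $f$ be its denotation. Let $o$ be the denotation of $0$ in the first case, and the point of $1$ in the second, so that $o^*=o$. Let $u$ be the list of shape $(\omega,\bot)$ with all labels equal to $o$. Then $u=o::u$. For $v:=f\,u\,u^*$, equivariance gives $v^*=f\,u^*\,u$, and so
\[
v=f\,(o::u)\,u^*=o::f\,u^*\,u=o::v^*.
\]
Comparing lengths shows that $v$ is infinite. It therefore ends in $\bot$ or $\top$, and $o::v^*$ has the other end. This is a contradiction. \qed
\end{proof}

\begin{remark}
Structural recursion on $\NN$ is not affected, since the table of earlier values can be stored at type $\NN\to\tau$. Write $\cas(n,a,n'.c)$ for a recursor that ignores its recursive value. Given a step function $s$, put $f\,n:=s\,n\,(t\,n)$, where $t\,0$ is arbitrary and $t\,(\suc\,n):=\lambda i.\,\cas(i,\,s\,n\,(t\,n),\,i'.\,t\,n\,i')$. Then $t\,(\suc^{j+1}n)\,j\equiv f\,n$ for every numeral $j$. Lists are similar.
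\end{remark}

\subsubsection{Dependent types.}
Let $\ML$ be intensional Martin-L\"of type theory, with type annotations on terms, with the type formers $\Pi$, $\Sigma$, $+$, $0$, $1$, $\mathsf{Id}$, $\NN$ and $\List$, and without universes. We use the standard consequence of normalization that $a\equiv b$ whenever $\mathsf{Id}_A(a,b)$ has a closed inhabitant in $\ML$ (see e.g.~\cite{Hof}).

\begin{corollary}\label{cor:ML}
No closed term of $\ML$ satisfies \eqref{eq:inter} or \eqref{eq:add}, even after adding arbitrary axioms as constants without computation rules. Moreover, the closed type
\[
\textstyle\sum_{F:\NN\to\NN\to\NN}\ \mathsf{Id}\bigl(\lambda x\,y.\,F\,(\suc\,x)\,y,\ \lambda x\,y.\,\suc\,(F\,y\,x)\bigr)
\]
is uninhabited in $\ML$, but inhabited once size-change terminating definitions are allowed.
\end{corollary}

\begin{proof}
Erase dependencies. Send $\Pi$ to $\to$ and $\Sigma$ to $\times$, send $0$ and all identity types to $1$, and keep the other type formers. The erasure of a type does not depend on the terms in it, so it is invariant under substitution and conversion. Every type of System~T has a closed term. We fix one for each type and use it for axioms and for eliminations from $0$. Reflexivity goes to the element of $1$. An elimination of $p:\mathsf{Id}(a,b)$ with reflexivity branch $z.d$ goes to the erasure of $d$ with the erasure of $a$ substituted for $z$. The remaining term formers have evident counterparts. By induction on derivations, erasure preserves typing and definitional equality. The first claim now follows from Theorem~\ref{thm:T}.

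A closed inhabitant of the displayed type in $\ML$ would make the two functions definitionally equal, and so would solve \eqref{eq:add}. If $\mathsf{add}$ is admitted as a definition, the pair $(\mathsf{add},\mathsf{refl})$ inhabits the type. \qed
\end{proof}

Predicate logic with well-founded induction over numbers and lists can be interpreted in $\ML$, with the disjointness of constructors as an axiom. So whichever $\Cind$-proof of the termination of $\inter$ we choose, the program obtained from it in this way fails to satisfy \eqref{eq:inter}.

\subsubsection{Universes.}
With a universe, types can be defined by recursion and the erasure is no longer available. An extension of Corollary~\ref{cor:ML} to this case would have to depend on the annotations, as the following adaptation of the coroutining folds of \cite{LKS} shows.

\begin{proposition}\label{prop:universe}
In Martin-L\"of type theory with a universe $U$ closed under $\NN$ and $\to$, and with no type annotations on abstractions and recursors, there is a closed $F:\NN\to\NN\to\NN$ such that $F\,0\,y\equiv y$ and $F\,(\suc\,x)\,y\equiv\suc\,(F\,y\,x)$.
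\end{proposition}

\begin{proof}
Define $T_0:\NN\to\NN\to U$ by recursion on its first argument, and then $T_1$:
\begin{align*}
T_0(0,y)&:=\NN,\qquad T_0(\suc\,x,y):=\cas(y,\,\NN,\,y'.\,T_0(x,y')\to\NN)\to\NN,\\
T_1(y,x)&:=\cas(y,\,\NN,\,y'.\,T_0(x,y')\to\NN).
\end{align*}
For both $i=0,1$ we have $T_i(0,y)\equiv\NN$ and $T_i(\suc\,x,y)\equiv T_{1-i}(y,x)\to\NN$. Put
\begin{align*}
D(n,a,r)&:=\cas(n,\ \lambda k.\,a,\ n'.\,\lambda k.\,k\,(r\,n')),\\
R(x)&:=\rec\ (\lambda y.\,0)\ \bigl(\lambda x'\,r\,y\,k.\ \suc\,(D(y,x',r)\,k)\bigr)\ x,\\
F&:=\lambda x\,y.\ D(x,y,R(y))\,(R(x)\,y).
\end{align*}
If $r:\prod_nT_i(a,n)$, then $D(n,a,r):T_{1-i}(n,a)\to\NN$. Hence $R(x)$ has type $\prod_yT_i(x,y)$ for both values of $i$. We type $F$ using $T_0$ for $R(x)$ and $T_1$ for $R(y)$. Then $F\,0\,y\equiv y$, and
\[
F\,(\suc\,x)\,y\equiv R(\suc\,x)\,y\,(R(y)\,x)\equiv\suc\,\bigl(D(y,x,R(x))\,(R(y)\,x)\bigr).
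\]
The argument of $\suc$ is literally the term to which $F\,y\,x$ reduces. \qed
\end{proof}

In the last step, the two typing derivations of that term use $T_0$ and $T_1$ in opposite places. The construction therefore gives no solution when recursors record their result types.

\section{Conclusion}

Cyclic proofs, intuitionistic proofs by Horn induction, and classical proofs by arbitrary well-founded induction establish the same judgments. Passing from the first to the second multiplies the number of inferences by a factor that depends only on the width, and under NETH the exponent of this factor has the right order for proof size. Computational behaviour is not preserved: over $\ML$, size-change termination is not conservative over eliminators.

\paragraph{Future work.}
The conservativity problem remains open for annotated type theory with universes, and for targets with branching inductive types such as $W$-types, which our model does not interpret. Equation~\eqref{eq:add} is a natural first case for both. It would also be useful to know whether every size-change terminating program can be compiled definitionally once its functions are replaced by finitely many copies, for instance one for each state of a stratified representation.

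\end{document}
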